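\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\depth}{depth}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Isym}{I^{\mathrm{sym}}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title{Equations of polygraphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing ideal of Haiman's polygraph arrangement in the plane.
Over any infinite field we find generators for the ideal of the polygraph
modulo the symmetric group, and a free basis for the quotient ring. In
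characteristic zero this yields all equations of hook type, and generators of
the full ideal when there are at most three base points. The corresponding
determinantal equations do not suffice in any dimension greater than two.
We also show that the intersection lattice does not determine whether a blocker
ideal is radical. This answers a question of Bj\"orner, Peeva and Sidman.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $k$ be an infinite field. The \emph{polygraph}
$\mathcal{Z}(n,m)$ is the set of configurations
$(p_1,\dots,p_n,q_1,\dots,q_m)$ of points of $k^d$ in which every $q_i$ equals
some $p_j$. It is the union of the $n^m$ linear subspaces
\[
W_f=\{\,q_i=p_{f(i)}\text{ for all }i\,\},\qquad f\colon[m]\to[n].
\]
We write $I(n,m)$ for its vanishing ideal. For $d=2$ this arrangement is at the
center of Haiman's proof of the $n!$ conjecture \cite{H1}.

If $d=1$, then $I(n,m)$ is generated by $m$ products of linear forms.
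Bj\"orner, Peeva and Sidman \cite{BPS} recognized these products, and the
generators found by Li and Li \cite{LL} and by Kleitman and Lov\'asz \cite{Lov}
for arrangements inside the braid arrangement, as instances of one construction,
the \emph{blocker ideal}. Two problems are left open in \cite{BPS}. One is to
find generators of $I(n,m)$ for $d=2$. Haiman did this for $n=2$ and remarked
that he had no good conjecture in general \cite[p.~967]{H1}. The other is to
detect from the intersection lattice whether a blocker ideal is radical. This
paper concerns both problems, and $d=2$ unless we say otherwise.
\smallskip

In \S3 we solve the first problem modulo the symmetric group $S_n$, which
permutes the points $p_j$. The equations have a simple meaning. Let $B\subseteq[m]$
and let $g$ be a polynomial function on the plane. At a point of the polygraph,
either two of the points $q_i$, $i\in B$, coincide, or
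\[
\frac{\prod_{j=1}^n\bigl(1+t\,g(p_j)\bigr)}{\prod_{i\in B}\bigl(1+t\,g(q_i)\bigr)}
\]
is a polynomial in $t$ of degree at most $n-|B|$. So we may multiply an equation
for the first alternative by an equation for the second. Theorem \ref{main} says
that these products generate all $S_n$-invariant equations, for all $n$ and $m$
and in every characteristic. Over $\mathbb C$ this is a presentation of the
module of sections of every tensor power of the tautological bundle on the
Hilbert scheme of $n$ points in the plane.

The proof degenerates the problem to a family of graphs. For each graph the
leading coefficients are products of linear forms of Kleitman--Lov\'asz type.
The order on monomials that we use is a version of the rotational order behind
the work of Elias and Hogancamp \cite{EH}, Carlsson and Oblomkov \cite{CO} and
Turner \cite{T}. In particular, Proposition \ref{lift} is close to Turner's
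filtered basis over $\mathbb C$; we give a proof valid over any infinite field.
Our equations are a form of the Cayley--Hamilton identities of
Razmyslov and Procesi (see \cite{P}), and in characteristic zero Theorem \ref{main} is
akin to the theorem of Gan and Ginzburg \cite{GG} on almost commuting matrices.
Its proof uses neither these results nor Haiman's.
\smallskip

In \S4 we return to the full ideal. In characteristic zero we obtain every
equation that lies in a hook-shaped representation of $S_n$, and hence generators
of $I(n,m)$ for $n\le3$ and all $m$. For $n\ge4$ we describe $I(n,m)$ only as a
colon of an explicit ideal by one polynomial. \emph{We do not find generators of
the full ideal for $n\ge4$}, so this part of Haiman's problem remains open. We
also show that the determinantal form of Theorem \ref{main} is false for every
$d\ge3$. Other properties of polygraphs that fail for $d\ge3$ are treated by Ercan
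\cite{E}.
\smallskip

The last section is independent of the others and settles the second problem in
the negative. Theorem \ref{noncomb} gives two embedded arrangements with the same
intersection lattice and the same antichain, of which only one has a radical
blocker ideal.

\section{Notation and conventions}

\noindent We write $p_j=(x_j,y_j)$ and $q_i=(a_i,b_i)$, where $j\in[n]$ and
$i\in[m]$. A subscript that is a set denotes a list, so that $q_B=(q_i)_{i\in B}$.
The \emph{$x$-degree} gives the $x_j$ and $a_i$ degree one and the $y_j$ and
$b_i$ degree zero. Put
\[
\Lambda_n=k[p]^{S_n},\qquad \Theta_n=k[y]^{S_n},\qquad
\Isym(n,m)=I(n,m)\cap\Lambda_n[q].
\]
Thus $\Isym(n,m)$ is the vanishing ideal of the image of $\mathcal Z(n,m)$ in
the quotient of the ambient space by $S_n$.

Let $\zz=(z_1,\dots,z_s)$ be a list of variable points of the plane. We denote
by $J(\zz)$ the vanishing ideal of the locus where two of them coincide. It is
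the unit ideal if $s\le1$. It contains the determinants
\[
[g_1,\dots,g_s]=\det\bigl(g_i(z_j)\bigr),\qquad g_1,\dots,g_s\in k[X,Y].
\]
In characteristic zero these determinants generate $J(\zz)$, by
\cite[Corollary 3.8.3]{H1}.

Let $g=\sum_M u_MM$, where $M$ runs over the nonconstant monomials in $X,Y$ and
the $u_M$ are indeterminates. Put $E(\zz)=\prod_{z\in\zz}(1+g(z))$. For two lists
$\zz,\zz'$ we define polynomials $e_\alpha(\zz\mid\zz')$ by
\[
\frac{E(\zz)}{E(\zz')}=\sum_\alpha e_\alpha(\zz\mid\zz')\,u^\alpha .
\]
They are homogeneous in the $x$-degree. Let
\[
C(\zz\mid\zz')=\bigl\{\,e_\alpha(\zz\mid\zz')\;:\;|\alpha|>|\zz|-|\zz'|\,\bigr\},
\]
where $|\alpha|$ is the degree of $u^\alpha$. These polynomials vanish whenever
$\zz'$ is a sublist of a rearrangement of $\zz$. If $|\zz'|>|\zz|$, then
$e_0=1$ is one of them.

We use the standard fact that the invariants in $k[y_1,\dots,y_n]$ of a Young
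subgroup of $S_n$ form a free $\Theta_n$-module, whose rank is the index of the
subgroup. This holds over any field.

\section{Polygraphs modulo the symmetric group}

We begin with the statement of the main theorem and an example. Its proof rests
on three facts, established in \S\ref{sec:lead}--\S\ref{sec:cycle} and combined in
\S\ref{sec:proof}.

\subsection{The equations}

\begin{thm}\label{main}
The ideal $\Isym(n,m)$ of $\Lambda_n[q]$ is generated by the products
\[
\Delta\cdot e,\qquad \Delta\in J(q_B),\quad e\in C(p\mid q_B),\quad B\subseteq[m].
\]
The quotient $\Lambda_n[q]/\Isym(n,m)$ is a free $\Theta_n$-module.
\end{thm}

The products do lie in $\Isym(n,m)$. On $W_f$ the first factor vanishes if $f$
is not injective on $B$, and the second factor vanishes if it is.

\begin{ex}
Let $n=2$. A singleton $B=\{i\}$ contributes, among others, the equations
$(h(q_i)-h(p_1))(h(q_i)-h(p_2))$ with $h\in k[X,Y]$. A pair $B=\{i,j\}$
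contributes the products of $a_i-a_j$ and of $b_i-b_j$ with
\[
h(p_1)+h(p_2)-h(q_i)-h(q_j).
\]
A triple $B$ contributes all of $J(q_B)$, which expresses that three of the $q_i$
cannot be distinct.
\end{ex}

\subsection{Leading coefficients}\label{sec:lead}

We attach a graph to each monomial $a^\mu$, $\mu\in\NN^m$.

\begin{defin}
The \emph{time} of $i\in[m]$ is $\tau_i=m\mu_i+i$. The graph $G_\mu$ on $[m]$
joins distinct vertices $i,j$ if $|\tau_i-\tau_j|<m$. The \emph{weight} of $\mu$ is
$\omega(\mu)=\sum_i\tau_i^2$. For $B\subseteq[m]$ we put
\[
Q_{\mu,B}=\prod(b_i-b_j),
\]
the product over the edges $\{i<j\}$ of $G_\mu$ that lie in $B$.
\end{defin}

The times are distinct modulo $m$. If $i,j$ are adjacent, then so is every pair
of vertices with times in the interval from $\tau_i$ to $\tau_j$. For $i<j$, the
vertices are adjacent exactly when $\mu_i-\mu_j\in\{0,1\}$. Writing $\epsilon_i$
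for the unit vectors, we have
\begin{equation}\label{weight}
\omega\bigl(\mu+r(\epsilon_i-\epsilon_j)\bigr)-\omega(\mu)
=2mr\,(\tau_i-\tau_j+mr).
\end{equation}
Fix a total order $\prec$ on $\NN^m$ such that $\omega(\nu)<\omega(\mu)$ implies
$\nu\prec\mu$.

\begin{prop}\label{lift}
For all $\mu$ and $B$, the ideal $J(q_B)k[q]$ contains an element of the form
\[
a^\mu Q_{\mu,B}+\sum_{|\nu|=|\mu|,\ \nu\prec\mu}a^\nu c_\nu,\qquad c_\nu\in k[b].
\]
\end{prop}

We first treat at most three points by hand.

\begin{lem}\label{three}
If $|B|\le3$, there is such an element in which every $\nu$ that occurs agrees
with $\mu$ outside $B$ and satisfies $\omega(\nu)<\omega(\mu)$.
\end{lem}

\begin{proof}
For $|B|\le1$ take $a^\mu$. Otherwise list $B$ as $i,j$ or as $i,j,l$ in order of
increasing time. Up to sign, the element is $a^{\mu-\kappa}D$, with $\kappa$ and
$D\in J(q_B)$ as follows.
\[
\begin{array}{c|c|c|c}
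|B|&\text{edges in }B&\kappa&D\\ \hline
2&ij&0&b_j-b_i\\
2&\text{none}&\epsilon_j&a_j-a_i\\
3&ij,\ jl,\ il&0&[1,Y,Y^2]\\
3&ij,\ jl&\epsilon_l&(a_l-a_i)(b_j-b_i)(b_l-b_j)\\
3&ij&\epsilon_l&[1,X,Y]\\
3&jl&\epsilon_j+\epsilon_l&[1,X,XY]\\
3&\text{none}&\epsilon_j+2\epsilon_l&[1,X,X^2]
\end{array}
\]
The list is complete, because the edge $il$ forces the other two. A vertex with
time greater than $m$, respectively $2m$, has exponent at least $1$, respectively
$2$. Hence $\mu-\kappa\in\NN^m$. In each row the coefficient of $a^\kappa$ in $D$
is $\pm Q_{\mu,B}$.

Except in the last row, each other exponent $\nu$ arises from $\mu$ by moving one
unit from a vertex to an earlier vertex not adjacent to it. By \eqref{weight}
this lowers the weight. In the last row $\tau_i<\tau_j-m<\tau_l-2m$, and the other
exponents arise by permuting the entries $0,1,2$ of $\kappa$. They have smaller
weight by the rearrangement inequality.
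\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
Fix $B$ and the degree $|\mu|$. Let $P_\mu$ be the free $k[b]$-module spanned by the
$a^\nu$ with $|\nu|=|\mu|$ and $\nu\preceq\mu$. Let
$M_\mu=P_\mu\cap J(q_B)k[q]$. Taking the coefficient of $a^\mu$ gives an exact
sequence
\begin{equation}\label{seq}
0\longrightarrow M'\longrightarrow M_\mu\longrightarrow\mathfrak c\longrightarrow0 .
\end{equation}
Here $\mathfrak c$ is an ideal of $k[b]$, and $M'$ is the module $M_{\mu'}$ for
the preceding exponent $\mu'$ of the same degree, or zero if there is none. We
prove by induction along $\prec$ that $\mathfrak c=(Q_{\mu,B})$ and that $M_\mu$
is free. So we may assume that $M'$ is free, and it is enough to identify
$\mathfrak c$.

Let $ij$ be an edge of $G_\mu$ in $B$ and let $F\in M_\mu$. Since $F$ vanishes for
$q_i=q_j$, the sum of its coefficients at the exponents
$\mu+r(\epsilon_i-\epsilon_j)$, $r\in\mathbb Z$, is divisible by $b_i-b_j$. By
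\eqref{weight}, the exponents with $r\ne0$ have larger weight than $\mu$, so they
do not occur in $F$. Therefore $\mathfrak c\subseteq(Q_{\mu,B})$.

Next let $\mathfrak p\subset k[b]$ be a prime of height at most two. Partition
$B$ by declaring $i$ and $j$ equivalent if $b_i-b_j\in\mathfrak p$. Every class has
at most three elements. Form the product of $a^\mu$, of the factors
$a^{-\kappa}D$ given by Lemma \ref{three} for the individual classes, and of all
$b_i-b_j$ with $i<j$ in different classes. This is a polynomial in $J(q_B)k[q]$.
As the weight is a sum over the vertices, it lies in $M_\mu$. Its coefficient of
$a^\mu$ is $Q_{\mu,B}$ times a unit of $k[b]_{\mathfrak p}$. Hence
$(Q_{\mu,B})/\mathfrak c$ vanishes at $\mathfrak p$.

Suppose that $(Q_{\mu,B})/\mathfrak c\ne0$, and localize at a minimal prime of its
support. This prime has height at least three. The module $P_\mu/M_\mu$ embeds in
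\[
\bigoplus_{i<j\text{ in }B}k[q]/(a_i-a_j,\,b_i-b_j),
\]
whose associated primes over $k[b]$ have height one. So, after localization,
$\depth M_\mu\ge2$. Also $M'$ is free, so \eqref{seq} gives
$\depth\mathfrak c\ge2$. It follows that $\depth\,(Q_{\mu,B})/\mathfrak c\ge1$.
This is impossible for a nonzero module of finite length.
\end{proof}

\subsection{Clique partitions}\label{sec:clique}

A \emph{clique partition} of $G_\mu$ is a partition $\pi$ of $[m]$ whose blocks
are cliques. The earliest vertex of a block is its \emph{leader}, and $L(\pi)$
denotes the set of leaders. We associate to $\pi$ the product of linear forms
\[
N_{\mu,\pi}=\prod_{i\in[m]}\ \prod_j\,(b_i-b_j),
\]
where $j$ runs over the leaders that are adjacent to $i$ and earlier than the
leader of the block of $i$.

\begin{lem}\label{newton}
The polynomial $Q_{\mu,L(\pi)}$ divides $N_{\mu,\pi}$, and
\[
k[b]=\sum_\pi N_{\mu,\pi}\;k[b_{L(\pi)}],
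\]
where the sum is over the clique partitions of $G_\mu$.
\end{lem}

\begin{proof}
The factors of $N_{\mu,\pi}$ in which $i$ is a leader make up
$\pm Q_{\mu,L(\pi)}$.

For the second claim we add the vertices one at a time, in order of increasing
time. Let $\pi'$ be a clique partition of the vertices that precede $i$. Let
$j_1,\dots,j_r$ be those of its leaders that are adjacent to $i$, listed by time.
The vertex $i$ can start a new block, or it can join a block. It can join a given block
precisely when it is adjacent to the leader, since the times of the other members lie in between.
With $R=k[b_{L(\pi')}]$, Newton's interpolation formula gives
\[
R[b_i]=\sum_{h=1}^r\ \prod_{h'<h}(b_i-b_{j_{h'}})\,R
\;+\;\prod_{h'=1}^r(b_i-b_{j_{h'}})\,R[b_i].
\]
The summands correspond to the $r+1$ extensions of $\pi'$, and the products
displayed are the new factors of $N_{\mu,\pi}$.
\end{proof}

\begin{lem}\label{count}
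Let $\pi$ be a partition of $[m]$ with $s$ blocks. The sum of $t^{|\mu|}$ over
all $\mu$ for which $\pi$ is a clique partition of $G_\mu$ equals $(1-t)^{-s}$.
\end{lem}

\begin{proof}
A block $\{i_1<\dots<i_r\}$ is a clique if and only if
$\mu_{i_1}\ge\dots\ge\mu_{i_r}\ge\mu_{i_1}-1$. For each nonnegative integer there is
exactly one such sequence having that integer as its sum.
\end{proof}

\subsection{Removing points from a cycle}\label{sec:cycle}

For $L\subseteq[m]$, let $\overline C_L\subseteq\Lambda_n[b_L]$ be the ideal
generated by the polynomials of $C(p\mid q_L)$ with all $a_i$ set equal to zero.
It is the unit ideal if $|L|>n$. The next lemma uses the description of
multisymmetric polynomials found in \cite{V}.

\begin{lem}\label{cycle}
If $s=|L|\le n$, then $\Lambda_n[b_L]/\overline C_L\cong\Lambda_{n-s}[b_L]$. This is
a free $\Theta_n$-module. It has a basis, homogeneous in the $x$-degree, with
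generating function
\[
\frac{n(n-1)\cdots(n-s+1)}{(1-t)^{n-s}}.
\]
\end{lem}

\begin{proof}
Let $\Lambda_\infty$ be the ring of symmetric functions of infinitely many points
$p_1,p_2,\dots$, and let $E=E(p_1,p_2,\dots)=\sum e_\alpha u^\alpha$. The
$e_\alpha$ are the orbit sums of the monomials, so they form a basis of
$\Lambda_\infty$. The ring $\Lambda_r$ is the quotient of $\Lambda_\infty$ by the
span of the $e_\alpha$ with $|\alpha|>r$.

Let $\zz$ be the list of points $(0,b_i)$, $i\in L$. Substituting
$(\zz,p_1,p_2,\dots)$ for $(p_1,p_2,\dots)$ defines a $k[b_L]$-algebra
endomorphism $\sigma$ of $\Lambda_\infty[b_L]$. It preserves total degree and is
the identity modulo $(b_L)$, so it is an automorphism. Moreover
$\sigma(E/E(\zz))=E$. The composite
\[
\Lambda_\infty[b_L]\xrightarrow{\ \sigma\ }\Lambda_\infty[b_L]
\longrightarrow\Lambda_{n-s}[b_L]
\]
is therefore surjective, and its kernel is generated by the coefficients of
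$E/E(\zz)$ with $|\alpha|>n-s$. It factors through $\Lambda_n[b_L]$, where these
coefficients generate $\overline C_L$. This proves the isomorphism.

Group the monomials $x^\lambda$ in $r$ variables into $S_r$-orbits. The part of
$\Lambda_r$ belonging to the orbit of $x^\lambda$ is isomorphic, as a
$\Theta_r$-module, to the invariants in $k[y_1,\dots,y_r]$ of the stabilizer of
$\lambda$. It is free of rank equal to the size of the orbit. So $\Lambda_r$ has a
$\Theta_r$-basis with generating function $(1-t)^{-r}$. Finally,
$\Theta_{n-s}[b_L]$ is free over $\Theta_n$ of rank $n!/(n-s)!$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

For each $L$, choose elements of $\Lambda_n[b_L]$, homogeneous in the $x$-degree,
that lift a $\Theta_n$-basis of $\Lambda_n[b_L]/\overline C_L$. Call this set
$\mathcal B_L$; it is empty if $|L|>n$. Let
\[
\mathcal B=\bigl\{\,a^\mu N_{\mu,\pi}\,\beta\;:\;\mu\in\NN^m,\
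\pi\text{ a clique partition of }G_\mu,\ \beta\in\mathcal B_{L(\pi)}\bigr\}.
\]
We shall see that $\mathcal B$ is a $\Theta_n$-basis of
$\Lambda_n[q]/\Isym(n,m)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\subseteq\Isym(n,m)$ be the ideal generated by the products in the theorem.
Both ideals are homogeneous in the $x$-degree. Fix an $x$-degree $r$.

\emph{Step 1: $\mathcal B$ spans $\Lambda_n[q]/K$.} We show that each element
$a^\mu h$ of $x$-degree $r$, with $h\in\Lambda_n[b]$, lies in
$\Theta_n\mathcal B+K$. We use descending induction on $|\mu|\le r$ and, for fixed
$|\mu|$, ascending induction along $\prec$.

By Lemma \ref{newton} we may assume that $h=N_{\mu,\pi}h'$ with
$h'\in\Lambda_n[b_L]$ and $L=L(\pi)$. Modulo $\overline C_L$, the element $h'$ is a
$\Theta_n$-linear combination of $\mathcal B_L$. So we may assume that
$h'=h''\,\overline e$, where $\overline e$ comes from some $e\in C(p\mid q_L)$ by
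setting $a=0$. Let $F\in J(q_L)k[q]$ be the element given by Proposition
\ref{lift} for $\mu$ and $L$. Then
\[
F\cdot\frac{N_{\mu,\pi}}{Q_{\mu,L}}\cdot h''\,e\;\in\;K .
\]
This polynomial has $x$-degree $r$. It differs from $a^\mu h$ by terms in
$a^\nu\Lambda_n[b]$, where either $|\nu|>|\mu|$, or $|\nu|=|\mu|$ and
$\nu\prec\mu$. The induction hypothesis applies to these terms.

\emph{Step 2: counting.} By Lemmas \ref{count} and \ref{cycle}, the generating
function of $\mathcal B$ by $x$-degree is
\[
\sum_\pi\frac1{(1-t)^{s}}\cdot\frac{n(n-1)\cdots(n-s+1)}{(1-t)^{n-s}}
=\frac{n^m}{(1-t)^n}.
\]
Here $\pi$ runs over all partitions of $[m]$, and $s$ is the number of blocks of
$\pi$. The equality holds because a function $[m]\to[n]$ is a partition of $[m]$
together with an injective labelling of its blocks.

\emph{Step 3: the rank.} Restriction to the subspaces $W_f$ gives a homomorphism
of graded $k(y)$-algebras
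\[
\bigl(\Lambda_n[q]/\Isym(n,m)\bigr)\otimes_{\Theta_n}k(y)
\longrightarrow\prod_{f\colon[m]\to[n]}k(y)[x_1,\dots,x_n].
\]
Its image contains $\sum_jx_jy_j^h$ for $0\le h<n$. Inverting a Vandermonde matrix
shows that it contains every $x_j$. It also contains the elements
\[
\prod_{i\in[m]}\ \prod_{j\ne f(i)}\frac{b_i-y_j}{y_{f(i)}-y_j},
\]
which are the idempotents of the factors. So the homomorphism is surjective.
Consequently the $\Theta_n$-rank of $\Lambda_n[q]/\Isym(n,m)$ in $x$-degree $r$ is
at least the coefficient of $t^r$ in $n^m/(1-t)^n$.

Now consider, in $x$-degree $r$, the surjections
\[
\bigoplus_{\mathcal B}\Theta_n\longrightarrow\Lambda_n[q]/K
\longrightarrow\Lambda_n[q]/\Isym(n,m).
\]
By Steps 2 and 3, the kernel of the composite has rank zero. As a submodule of a
free module it is then zero. Hence both maps are isomorphisms.
\end{proof}

The sets $\mathcal B_L$ can be chosen homogeneous in the $y$-degree as well, so
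the basis gives a positive formula for the bigraded Hilbert series.

\begin{cor}
Let $H_r(t_1,t_2)$ be the bigraded Hilbert series of $\Lambda_r$, with $H_r=0$ for
$r<0$. The Hilbert series of $\Lambda_n[q]/\Isym(n,m)$ is
\[
\sum_{\mu\in\NN^m}\ \sum_\pi\
\frac{t_1^{|\mu|}\,t_2^{\deg N_{\mu,\pi}}}{(1-t_2)^{|L(\pi)|}}\;
H_{n-|L(\pi)|}(t_1,t_2),
\]
where $\pi$ runs over the clique partitions of $G_\mu$. In particular, it does not
depend on $k$.
\end{cor}

\begin{rmk}
Let $k=\mathbb C$, and let $\mathcal T$ be the tautological bundle of rank $n$ on
the Hilbert scheme $H$ of $n$ points in the plane. Taking $S_n$-invariants in
\cite[Theorem 2.1]{H2} identifies $H^0(H,\mathcal T^{\otimes m})$ with
$\Lambda_n[q]/\Isym(n,m)$. Theorem \ref{main} thus gives all relations among the
tensor products of tautological sections.
\end{rmk}

\section{The full ideal}

We now use Theorem \ref{main} for larger values of $m$ to obtain equations that
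are not symmetric. The extra points $q_i$ are specialized to some of the $p_j$.

\subsection{Equations of hook type}

\begin{defin}
Let $K(n,m)\subseteq k[p,q]$ be the ideal generated by the products
\[
\Delta\cdot e,\qquad\Delta\in J(p_U,q_B),\quad e\in C(p_{[n]\setminus U}\mid q_B),
\]
for all $U\subseteq[n]$ and $B\subseteq[m]$.
\end{defin}

On $W_f$ the first factor vanishes unless $f$ maps $B$ injectively into
$[n]\setminus U$, and in that case the second factor vanishes. So
$K(n,m)\subseteq I(n,m)$. Both ideals are stable under $S_n$.

\begin{thm}\label{hooks}
\begin{enumerate}
\item[]
\item[(1)] We have $I(n,m)=K(n,m):\prod_{i<j}(y_i-y_j)$.
\item[(2)] In characteristic zero, $K(n,m)$ contains every irreducible
$S_n$-submodule of $I(n,m)$ of shape $(n-r,1^r)$, for $0\le r<n$.
\item[(3)] In characteristic zero, $I(n,m)=K(n,m)$ for $n\le3$ and all $m$.
\end{enumerate}
\end{thm}

\begin{proof}
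For $U\subseteq[n]$, introduce new points $q'_j$, $j\in U$, and let
\[
\phi_U\colon\Lambda_n[q,q']\longrightarrow k[p,q]
\]
be the substitution $q'_j\mapsto p_j$. For $U'\subseteq U$, it maps
$J(q'_{U'},q_B)$ to $J(p_{U'},q_B)$ and $C(p\mid q'_{U'},q_B)$ to
$C(p_{[n]\setminus U'}\mid q_B)$. By Theorem \ref{main},
\begin{equation}\label{subst}
\phi_U\bigl(\Isym(n,m+|U|)\bigr)\subseteq K(n,m).
\end{equation}

(1) Let $F(p,q)\in I(n,m)$ and $U=[n]$, and write $q'_j=(a'_j,b'_j)$. The
polynomial $F(q',q)\prod_{i<j}(b'_i-b'_j)$ vanishes on $\mathcal Z(n,m+n)$.
Indeed, on each component either two of the $q'_j$ coincide or $q'$ is a
rearrangement of $p$. By \eqref{subst}, $F\prod_{i<j}(y_i-y_j)\in K(n,m)$. The
opposite inclusion holds because $\prod_{i<j}(y_i-y_j)$ does not vanish
identically on any $W_f$.

(2) By Pieri's rule, such a submodule contains an element $F\ne0$ that is
alternating in $p_U$ and symmetric in $p_{[n]\setminus U}$, where $|U|=r$. It is
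enough to show that $F\in K(n,m)$. The identity
$E(p_{[n]\setminus U})=E(p)/E(p_U)$ shows that $F=\phi_U(\widetilde F)$ for some
$\widetilde F\in\Lambda_n[q,q']$. The map $\phi_U$ carries permutations of the
$q'_j$ to the corresponding permutations of $p_U$. After averaging, we may
therefore assume that $\widetilde F$ is alternating in $q'$.

Then $\widetilde F$ vanishes on every component of $\mathcal Z(n,m+r)$ on which
two of the $q'_j$ coincide. Any other component can be moved by $S_n$ to one on
which $q'_j=p_j$ for all $j\in U$. There $\widetilde F$ agrees with $F$, and so it
vanishes. Since $\widetilde F$ is $S_n$-invariant, it lies in $\Isym(n,m+r)$, and
\eqref{subst} applies.

(3) Every partition of an integer $n\le3$ is a hook.
\end{proof}

\begin{rmk}
In characteristic zero, $K(n,m)\ne I(n,m)$ whenever $n\ge4$ and $m\ge1$. Setting
all $q_i$ equal reduces this to $m=1$. The ideal $I(n,1)$ is the product of the
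ideals $(a_1-x_j,\,b_1-y_j)$. Its lowest graded piece is $(k^2)^{\otimes n}$, which
contains the representation of shape $(n-2,2)$. On the other hand, we may take the
factors $\Delta$ to be determinants, and then the generators of $K(n,1)$ lie in
representations of hook shape.

Further equations come from products of linear forms. Take a generator of the
ideal $K$ for a subset of the base points, involving only $q_B$. For each
$i\in B$ and each omitted base point $p_j$, multiply it by $a_i-x_j$ or by
$b_i-y_j$. We do not know whether the resulting polynomials generate $I(n,m)$.
\end{rmk}

\subsection{Higher dimensions}

The determinants and the polynomials $e_\alpha$ are defined for points of $k^d$ in
the same way as before. In characteristic zero and for $d=2$, Theorem \ref{main}
says that their products generate $\Isym(n,m)$. This is special to the plane.

\begin{prop}
Let $k$ be algebraically closed of characteristic zero, and let $d\ge3$. There are
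$n$ and $m$ for which the products
\[
[g_1,\dots,g_{|B|}](q_B)\cdot e,\qquad e\in C(p\mid q_B),\quad B\subseteq[m],
\]
do not generate $\Isym(n,m)$.
\end{prop}

\begin{proof}
By Iarrobino \cite{I}, some finite subscheme $Z$ of $k^d$ is not a limit of
reduced subschemes. Passing to a connected component and translating, we may
assume that $Z$ is supported at the origin. Let $V$ be its coordinate ring and
$n=\dim V$. Define $\psi\colon\Lambda_n[q]\to V^{\otimes m}$ by restricting each
$q_i$ to $Z$ and sending the elements of $\Lambda_n$ of positive degree to zero.

Let $T$ be an operator on $V$, and let $T_i$ be its action on the $i$th factor of
$V^{\otimes s}$. On antisymmetric tensors,
\[
\det(1+tT)\prod_{i=1}^s(1+tT_i)^{-1}
\]
is a polynomial in $t$ of degree at most $n-s$. This is clear for diagonalizable
$T$, and it follows for all $T$ by density. Apply it to multiplication by $g$,
which is nilpotent, so that $\det(1+tT)=1$. We find that $\psi$ kills all the
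products in the statement.

For large $N$, the Hilbert scheme of $n$ points of $k^d$ is locally closed in the
Grassmannian of $n$-dimensional quotients of the space of polynomials of degree at
most $N$. So there is a form $\Phi$ in the Pl\"ucker coordinates, say of degree
$r$, that vanishes at all reduced subschemes but not at $Z$. Take $m=nr$ and
divide $[m]$ into blocks $B_1,\dots,B_r$ of size $n$. In each monomial of $\Phi$,
replace the $h$th Pl\"ucker coordinate by the corresponding determinant in
$q_{B_h}$. Call the result $F$.

On $W_f$, the polynomial $F$ vanishes unless $f$ is bijective on every block. In
that case it equals $\pm\Phi(\{p_1,\dots,p_n\})=0$ for distinct $p_j$. Hence
$F\in\Isym(n,m)$. But $\psi(F)=\Phi(Z)\,v^{\otimes r}\ne0$, where $v$ is a nonzero
antisymmetric tensor in $V^{\otimes n}$.
\end{proof}

\section{Radicality of blocker ideals}

In this section we show that the lattice cannot detect whether a blocker ideal is
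radical. The reason is that blocker ideals are as general as the product ideals
of \cite[\S4]{BPS}.

\subsection{Product ideals are blocker ideals}

Let $\AAA$ be a subspace arrangement whose members are intersections of
hyperplanes of $\HHH$. We identify an element of the intersection lattice
$L_\HHH$ with the set of those defining forms of $\HHH$ that vanish on it. The
\emph{blocker} $\AAA^*$ consists of the minimal elements of $L_\HHH$ that share a
form with every member of $\AAA$. The \emph{blocker ideal} $B_{\AAA,\HHH}$ is
generated by the products $\prod_{\ell\in X}\ell$ for $X\in\AAA^*$. The
\emph{product ideal} $F_{\AAA,\HHH}$ is generated by all products of forms of
$\HHH$ that vanish on $\AAA$. It contains the product of the ideals of the
subspaces, so its radical is the vanishing ideal $I_\AAA$.

\begin{con}\label{double}
Let $\AAA$ be embedded in an arrangement $\HHH$ in $k^n$ with forms
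$\ell_1,\dots,\ell_r$. Take new variables $z_1,\dots,z_r$, and let $\HHH^+$ be the
arrangement in $k^{n+r}$ with the $2r$ forms $z_i$ and $w_i=z_i-\ell_i$. Identify
$k^n$ with the subspace $\{w_1=\dots=w_r=0\}$, and let $\AAA^+$ be the resulting
copy of $\AAA$. It is embedded in $\HHH^+$.
\end{con}

\begin{prop}\label{universal}
The lattice $L_{\HHH^+}$ and the antichain $\AAA^+$ depend only on $L_\HHH$ and the
antichain $\AAA$. We have $(\AAA^+)^{**}=\AAA^+$ and
\[
k[x,z]/B_{\AAA^+,\HHH^+}\;\cong\;k[x]/F_{\AAA,\HHH}.
\]
\end{prop}

\begin{proof}
Consider a set of forms of $\HHH^+$. Let $T_1$ be the set of $i$ for which it
contains $z_i$ or $w_i$, and let $T_2$ be the set of $i$ for which it contains
both. Its rank is $|T_1|$ plus the rank of $\{\ell_i:i\in T_2\}$. A member of
$\AAA^+$ consists of all the $w_i$ and of those $z_i$ for which $\ell_i$ vanishes
on the corresponding member of $\AAA$. This proves the first claim.

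Every atom $w_i$ belongs to $(\AAA^+)^*$, so no other member of $(\AAA^+)^*$
contains a $w_i$. Every subset of $\{z_1,\dots,z_r\}$ is an element of
$L_{\HHH^+}$. Hence the other members are the minimal sets $\{z_i:i\in T\}$ for
which $\prod_{i\in T}\ell_i$ vanishes on $\AAA$. Reducing modulo the $w_i$ gives
the isomorphism. In particular, over the algebraic closure of $k$, the radical of
$B_{\AAA^+,\HHH^+}$ is $I_{\AAA^+}$. By \cite[\S3.3]{BPS}, this is equivalent to
$(\AAA^+)^{**}=\AAA^+$.
\end{proof}

\subsection{Six points in $\mathbf P^2$}

\begin{thm}\label{noncomb}
There are two embedded arrangements $\AAA_1\subseteq\HHH_1$ and
$\AAA_2\subseteq\HHH_2$ with the following properties.
\begin{enumerate}
\item[(1)] Some isomorphism $L_{\HHH_1}\cong L_{\HHH_2}$ carries $\AAA_1$ to
$\AAA_2$.
\item[(2)] $\AAA_i^{**}=\AAA_i$ for $i=1,2$.
\item[(3)] $B_{\AAA_1,\HHH_1}=I_{\AAA_1}$, whereas $B_{\AAA_2,\HHH_2}$ is not
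radical.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\AAA$ consist of six points of $\mathbf P^2$, no three collinear, and let
$\HHH$ consist of the fifteen lines joining them. Assume that no three lines
joining three disjoint pairs are concurrent. Then three lines of $\HHH$ are
concurrent exactly when they pass through one of the six points. So $L_\HHH$ and
the antichain $\AAA$ are the same for all such configurations.

The assumption holds for six general points of a smooth conic. Indeed, two chords
with disjoint endpoints meet off the conic, and a fifth point of the conic then excludes at most one
position of the sixth. Being an open condition, the assumption also holds for six
general points of the plane, and these do not lie on a conic.

For the general points, $I_\AAA$ is generated by four cubics, each a product of
three lines of $\HHH$; see \cite[\S5.1]{BPS}. So $F_{\AAA,\HHH}=I_\AAA$. For the
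points on a conic, $I_\AAA$ contains a quadric. The ideal $F_{\AAA,\HHH}$ does
not, because two lines cover at most four of the points. So $F_{\AAA,\HHH}$ is not
radical. Now apply Construction \ref{double} and Proposition \ref{universal} to
the two configurations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} A. Bj\"orner, I. Peeva and J. Sidman, \emph{Subspace arrangements
defined by products of linear forms}, J. London Math. Soc. (2) \textbf{71} (2005),
273--288.

\bibitem{CO} E. Carlsson and A. Oblomkov, \emph{Affine Schubert calculus and double
coinvariants}, arXiv:1801.09033.

\bibitem{EH} B. Elias and M. Hogancamp, \emph{On the computation of torus link
homology}, Compos. Math. \textbf{155} (2019), 164--205.

\bibitem{E} E. Ercan, \emph{Counterexamples to Haiman's conjectures in every
dimension greater than two}, arXiv:2611.41207.

\bibitem{GG} W. L. Gan and V. Ginzburg, \emph{Almost-commuting variety,
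$\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006), Art.
ID 26439.

\bibitem{H1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald
positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{H2} M. Haiman, \emph{Vanishing theorems and character formulas for the
Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002),
371--407.

\bibitem{I} A. Iarrobino, \emph{Reducibility of the families of $0$-dimensional
schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem{LL} S.-Y. R. Li and W.-C. W. Li, \emph{Independence numbers of graphs and
generators of ideals}, Combinatorica \textbf{1} (1981), 55--61.

\bibitem{Lov} L. Lov\'asz, \emph{Stable sets and polynomials}, Discrete Math.
\textbf{124} (1994), 137--153.

\bibitem{P} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv.
Math. \textbf{19} (1976), 306--381.

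\bibitem{T} J. P. Turner, \emph{A filtered basis for Haiman ideals},
arXiv:2611.28264.

\bibitem{V} F. Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst.
Fourier (Grenoble) \textbf{55} (2005), 717--731.

\end{thebibliography}

\end{document}
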